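\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ii{\mathrm i}
\def\eps{\epsilon}
\def\supp{\operatorname{supp}}
\def\ord{\operatorname{ord}}
\def\br#1{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{center}
{\Large\bf The genealogy of mesoscopic spectral colonies}\\[12pt]
{\bf Abstract}
\end{center}
Bertola, Lee and Mo designed a perturbation of a critical unitary matrix model that creates a small colony of eigenvalues, distributed by the equilibrium measure of a given polynomial. We determine what an arbitrary small perturbation can create. For every $\beta>0$, at every outpost or point of the spectrum, and for every population $1\ll\kappa\ll N$, we give a necessary and sufficient condition for a nonatomic measure to be a scaling limit of the eigenvalues. We also classify the colonies that can coexist at different scales. They form a finite tree subject to one inequality at each site, and every such tree occurs. An outpost of order $2\nu+2$ carries at most $\nu+1$ colonies, and the classification holds there for perturbations that are small in $C^{2\nu+2}$. Both numbers are optimal. The proofs use blow-up analysis, quasiconformal surgery and Lagrange interpolation.

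\tableofcontents

\section{Introduction and results}

If the potential of a matrix model is nearly critical, a small group of eigenvalues can settle apart from the others. Following \cite{BLM}, we call it a \emph{mesoscopic colony} when its population is unbounded but negligible compared with the size of the matrix. This paper classifies such colonies and the ways in which they can be nested.

A {\bf potential} is a function $U\in C^2(\R)$ with $U(x)/\log|x|\to+\infty$ as $|x|\to\infty$. We fix $\beta>0$ and consider eigenvalues with the law
\begin{equation}\label{model}
Z_N^{-1}\prod_{i<j}|x_i-x_j|^\beta\prod_{j=1}^N e^{-\frac{\beta N}2V_N(x_j)}\,dx_j ,
\end{equation}
where the potentials $V_N$ approach a real analytic potential $V$. The unitary model is the case $\beta=2$.

The equilibrium measure $\mu_U$ is the compactly supported probability measure characterized as follows \cite{ST}. With $g_U(z)=\int\log(z-t)\,d\mu_U(t)$ and a suitable constant $\ell_U$, the {\bf effective potential} $\varphi_U=U-2\Re g_U+\ell_U$ is nonnegative on $\R$ and vanishes on $\supp\mu_U$. The components of the support are the {\bf bands}. Stationarity of the energy under the vector fields $1/(z-t)$ gives
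\begin{equation}\label{loop}
g_U'(z)^2=\int\frac{U'(t)}{z-t}\,d\mu_U(t),\qquad z\notin\R .
\end{equation}
Completing the square shows that $g_U'$ is bounded and that its boundary values from the upper half-plane $\C^+$ satisfy
\begin{equation}\label{Q}
\Big(\frac{U'}2-g_U'\Big)^2=Q_U,\qquad
Q_U(x):=\frac{U'(x)^2}4-\int\frac{U'(x)-U'(t)}{x-t}\,d\mu_U(t).
\end{equation}
Thus $d\mu_U=\pi^{-1}\sqrt{(Q_U)_-}\,dx$, where $q_-=\max(-q,0)$, and $(\varphi_U')^2=4Q_U$ off the support \cite{DKM}. We write $\br x=1+|x|$.

\subsection{Outposts and other contact points}

Let $U$ be real analytic. A {\bf contact point} is a real zero $s$ of $\varphi_U$. Its {\bf type} is the pair $(E,w)$, where $E\subset\{-,+\}$ lists the sides of $s$ occupied by the support, and the {\bf weight} $w=w_U(s)$ is defined by
\begin{equation}\label{type}
\ord_sQ_U=4w-2+3|E| .
\end{equation}
The possibilities are well known \cite{DKMVZ,KM}:
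\begin{center}
\begin{tabular}{llll}
outpost & $E=\emptyset$ & $\varphi_U\asymp|x-s|^{2w}$ & $w\ge1$\\
edge & $|E|=1$ & density $\asymp|x-s|^{2w+1/2}$ & $w\ge0$\\
interior point & $|E|=2$ & density $\asymp|x-s|^{2w+2}$ & $w\ge-1$
\end{tabular}
\end{center}
An outpost of order $2\nu+2$ has weight $\nu+1$.

\begin{definition}
Let $\Psi$ be holomorphic on the upper side of a real interval and continuous up to it. It is {\bf admissible} if, on the interval, $\Re\Psi\ge0$, and $\Im\Psi$ is nondecreasing and is locally constant where $\Re\Psi>0$. Its measure is $(2\pi)^{-1}d\,\Im\Psi$.

If $\Psi$ is admissible on $\C^+$ and $(\Psi')^2=4q$ for a real polynomial $q\not\equiv0$, we call $\Psi$ a {\bf model}. Its measure $\pi^{-1}\sqrt{q_-}\,d\eta$, if nonzero, is a {\bf profile}. The type $(E,w)$ of both is defined as follows: $E$ lists the directions in which the support is unbounded, and $\deg q=4w-2+3|E|$.
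\end{definition}

Put $h=1+\frac12\deg q$, and let $\omega=\ii$ if $+\in E$ and $\omega=1$ otherwise. A model satisfies
\begin{equation}\label{asym}
\Psi(z)=a\omega z^h+O(\br z^{h-1}),\qquad a>0 .
\end{equation}
Admissibility near $-\infty$ gives $2h+|E|\in4\mathbb Z$, so $w$ is an integer. A profile $m$ has finite mass exactly when $E=\emptyset$. In that case $\Psi+2\int\log(z-t)\,dm(t)$ has constant imaginary part on $\R$. By reflection it is, up to a constant, a real polynomial $P$ of degree $2w$. Hence \emph{the profiles of mass one are the equilibrium measures $\mu_P$ of polynomial potentials}, and for them $q=Q_P$.

\subsection{Mesoscopic limits and nested colonies}

Colonies of bounded size at an outpost were described for $\beta=2$ in \cite{Ey,Cl,Mo,BL}. Whether an unperturbed outpost is occupied, for general $\beta$, is studied in \cite{FGSW}. The transitions of the equilibrium measure under a change of total mass are studied in \cite{MOR}.

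The closest result to ours is \cite[Theorem 1.1]{BLM}. It concerns $\beta=2$, an outpost of order $2\nu+2$ of an otherwise regular potential, and $\kappa=O(N^{1-t})$ with $0<t<1$. For each monic $P$ of degree $2\nu+2$ it constructs one perturbation that creates a colony of $\kappa$ eigenvalues with law $\mu_P$. Section 4.1 of that paper argues heuristically that this behavior is universal. Its Section 5 proposes nested ``Matryoshka'' colonies, with at most $2\nu$ nestings. We prove precise forms of both suggestions, together with their converses.

Fix a contact point $x_0$ of $V$, of type $(E,w)$, and put
\[
n=\ord_{x_0}Q_V,\qquad r=2w+2|E| .
\]
Nothing is assumed about the other contact points. A {\bf perturbation} is a sequence of potentials $V_N$, satisfying the growth condition uniformly in $N$, that converges to $V$ in $C^2_{\rm loc}(\R)$ and in $C^r$ near $x_0$. It is {\bf analytic} if the $V_N$ are real analytic and converge locally uniformly in a complex neighborhood of $\R$.

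A {\bf window} is a sequence $(c_N,\eps_N)$ with $c_N\to x_0$ and $0<\eps_N\to0$. Its coordinate is $\eta=(x-c_N)/\eps_N$. A nonzero, locally finite, nonatomic measure $m$ is a {\bf mesoscopic limit} if, for some window and some $\kappa_N\to\infty$,
\begin{equation}\label{limit}
\frac1{\kappa_N}\sum_jf\Big(\frac{x_j-c_N}{\eps_N}\Big)\longrightarrow\int f\,dm
\quad\text{in probability, for all }f\in C_c(\R).
\end{equation}

\begin{theorem}\label{main1}
For every $\beta>0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $m$ is a mesoscopic limit for some perturbation, along some subsequence.
\item[(b)] $m$ is a profile, and its type $(E',w')$ satisfies $w'+|E'\setminus E|\le w$.
\item[(c)] For every sequence $\kappa_N\to\infty$ with $\kappa_N=o(N)$, there is an analytic perturbation that has $m$ as a mesoscopic limit with these $\kappa_N$.
\end{enumerate}
In particular, the probability measures that occur at an outpost of order $2\nu+2$ are exactly the $\mu_P$ with $\deg P\in\{2,4,\dots,2\nu+2\}$.
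\end{theorem}

A {\bf colony} is a window in which the mesoscopic limit is a probability measure, and $\kappa_N$ is its {\bf population}. Dropping the index $N$, we say of two windows $u,v$ that
\begin{itemize}
\item they are {\bf equivalent} if $\eps_u\asymp\eps_v$ and $c_u-c_v=O(\eps_u)$;
\item they are {\bf separated} if $|c_u-c_v|/(\eps_u+\eps_v)\to\infty$;
\item $v$ is {\bf nested in $u$ at} $s\in\R$ if $\eps_v/\eps_u\to0$ and $(c_v-c_u)/\eps_u\to s$.
\end{itemize}
Along a subsequence, any two windows are related in one of these ways. The whole spectrum is the {\bf root} $o$, with $(c_o,\eps_o)=(0,1)$ and $\kappa_o=N$.

\begin{definition}
A {\bf genealogy} over a real analytic potential $U$ is a finite rooted tree with the following labels. The root carries $P_o=U$. Every other vertex $v$ carries a polynomial potential $P_v$ of degree $2d_v$ and a {\bf site} $s_v$, which is a contact point of the potential of its parent. Whenever a vertex $u$ has children at a site $s$, we require
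\begin{equation}\label{budget}
\sum_{v\text{ child of }u,\ s_v=s}d_v\ \le\ w_{P_u}(s).
\end{equation}
It is a genealogy {\bf at} $x_0$ if $U=V$ and all children of the root have site $x_0$.
\end{definition}

A perturbation {\bf realizes} a genealogy at $x_0$ if three conditions hold. Each $v\ne o$ is assigned a colony with limit $\mu_{P_v}$, nested in its parent at $s_v$. Siblings are separated. There are no other colonies: any colony along a subsequence is equivalent, along a further subsequence, to one of these.

\begin{theorem}\label{main2}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] Every perturbation has a subsequence that realizes a genealogy at $x_0$. The populations satisfy $\kappa_v=o(\kappa_u)$ whenever $v$ is a child of $u$.
\item[(ii)] Conversely, take any genealogy at $x_0$ and any sequences $\kappa_v\to\infty$ with this property. Some analytic perturbation, independent of $\beta$, realizes the genealogy with these populations. If $V$ is a polynomial, the $V_N$ can be taken to be polynomials with the same leading term.
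\end{enumerate}
\end{theorem}

So a colony can be born at a singular edge or an interior zero of a larger colony, as well as at an outpost of it.

\begin{corollary}\label{count}
At an outpost of order $2\nu+2$, the limits of all the colonies have together at most $\nu+1$ bands. A chain of $\nu+1$ colonies, each nested at an outpost of the preceding one, does occur.
\end{corollary}

Section \ref{s2} studies a single window. Section \ref{s3} proves necessity in both theorems, and Section \ref{s4} proves sufficiency. Section \ref{s5} shows that the exponent $r$ is optimal at outposts, and that the main colonies of an analytic one-parameter family have only one band. The one probabilistic estimate is proved in the appendix.

\section{Equilibrium measure in a mesoscopic window}\label{s2}

Write $\mu_N,g_N,\varphi_N,\ell_N,Q_N$ for the objects attached to $V_N$. Local uniform convergence and uniform growth imply that the supports are uniformly bounded and that $\mu_N\to\mu_V$ weakly \cite{ST,KM}. By \eqref{Q}, $Q_N\to Q_V$ locally uniformly and the $g_N'$ are uniformly bounded. Hence also $\varphi_N\to\varphi_V$ locally uniformly.

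Given a window, let $T_N$ be the Taylor polynomial of $V_N$ of degree $r$ at $c_N$, and put
\[
Y_N=\tfrac12T_N'-g_N',\qquad
M_N(\rho)=\rho^{r-1}+\sup\{|Y_N(z)|:z\in\C^+,\ |z-c_N|<\rho\}.
\]
With $x=c_N+\eps_N\eta$ and $\lambda_N=\eps_NM_N(\eps_N)$, define
\[
y_N(\eta)=\frac{Y_N(x)}{M_N(\eps_N)},\qquad
q_N(\eta)=\frac{Q_N(x)}{M_N(\eps_N)^2},\qquad
\phi_N(\eta)=\frac{\varphi_N(x)}{\lambda_N}.
\]
Let $m_N$ be $\mu_N/\lambda_N$ in the coordinate $\eta$. Its density is $\pi^{-1}\Im y_N=\pi^{-1}\sqrt{(q_N)_-}$. For the root we set $q_o=Q_V$.

\begin{lemma}\label{blow}
In every window, a subsequence of $q_N$ converges locally uniformly to a real polynomial $q\not\equiv0$. Moreover:
\begin{enumerate}
\item[(i)] the density of $m_N$ is at most $C\br\eta^{n/2+1/4}$ on $\R$;
\item[(ii)] if $v$ is nested at $s$ in $u$ (a window or the root), then $\deg q_v\le\ord_sq_u$;
\item[(iii)] if $q$ takes a negative value, then $4q=(\Psi')^2$ for a model $\Psi$, and $\phi_N\to\Re\Psi$ locally uniformly.
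\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely.

\emph{Step 1: compactness under a growth bound.} Suppose that
\begin{equation}\label{growth}
M_N(R\eps_N)\le CR^DM_N(\eps_N)\quad\text{for }1\le R\le R_N,\text{ where }R_N\to\infty .
\end{equation}
Then $y_N$ is bounded on bounded subsets of $\C^+$. The rescaled Taylor remainder $e_N(\eta)=(V_N'-T_N')(x)/(2M_N(\eps_N))$ tends to zero in $C^1_{\rm loc}$, because $V_N^{(r)}\to V^{(r)}$ uniformly near $x_0$ and $M_N(\eps_N)\ge\eps_N^{r-1}$. Fix $R$. The two functions
\[
y_N(\eta)+\int_{-R}^R\frac{dm_N(t)}{\eta-t},\qquad
y_N(\eta)^2-2\int_{-R}^R\frac{e_N(t)\,dm_N(t)}{\eta-t}
\]
extend holomorphically to $|\eta|<R$ and are real on the diameter; for the second one this follows from \eqref{loop}. The first is bounded in $L^1$ of the disc, hence uniformly on $|\eta|\le R/2$. So the first integral is bounded there. Writing $e_N(t)=e_N(\Re\eta)+(e_N(t)-e_N(\Re\eta))$, we see that the second integral tends to zero uniformly there.

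By Montel's theorem, $y_N^2\to q$ uniformly on bounded subsets of $\C^+$, with $q$ entire and real on $\R$. By \eqref{growth}, $q$ is a polynomial of degree at most $2D$. Also $q_N=(y_N+e_N)^2\to q$ on $\R$.

\emph{Step 2: the growth bound.} We use a blow-up argument familiar from regularity theory. Either let $\rho_N=1$ and $k=n$, or let $(c_N,\rho_N)$ be a window with $\rho_N\gg\eps_N$ in which Step 1 gives a limit vanishing to finite order $k$ at $0$. We claim that \eqref{growth} holds with $D=k/2+1/4$ and $R_N=\rho_N/\eps_N$.

Choose $\sigma_N\in[\eps_N,\rho_N]$ at which $\rho^{-D}M_N(\rho)$ is at least half its supremum over this interval. If the claim fails, we may assume that
\begin{equation}\label{fail}
\eps_N^{-D}M_N(\eps_N)=o\big(\sigma_N^{-D}M_N(\sigma_N)\big).
\end{equation}
If $\sigma_N\asymp\rho_N$, then $\limsup M_N(\theta\rho_N)/M_N(\rho_N)\le C\theta^D$ for $0<\theta<1$. This contradicts $k<2D$. (When $\rho_N=1$, the limit of $Y_N$ has modulus $\asymp|z-x_0|^{n/2}$ near $x_0$, since $r>n/2$.)

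If $\sigma_N=o(\rho_N)$, Step 1 applies to the window $(c_N,\sigma_N)$ and gives
\[
M_N(R\sigma_N)/M_N(\sigma_N)\to F(R)=aR^{r-1}+\sup_{|\eta|<R}|\tilde q|^{1/2},
\]
with $a\ge0$ and $\tilde q$ a polynomial. Since $F(1)=1$, $F$ is positive, and \eqref{fail} forces $\eps_N=o(\sigma_N)$. Then $F(R)\le2R^D$ for all $R>0$. As $2D\notin\mathbb Z$, this implies $a=0$ and $\tilde q=0$, a contradiction.

The case $\rho_N=1$ gives the existence of $q$ and the bound $M_N(\eps_N)\ge c\,\eps_N^{n/2+1/4}$. It also gives (i), since $\mu_N$ has bounded density.

\emph{Step 3: $q\not\equiv0$.} Otherwise $M_N(\eps_N)\sim\eps_N^{r-1}$. Since $r-1=n/2+|E|/2$, the last bound excludes this unless $x_0$ is an outpost. In that case $y_N^{(r-1)}(\ii)\to0$ means, as $r$ is even, that
\[
\tfrac12V_N^{(r)}(c_N)+(r-1)!\int\frac{d\mu_N(t)}{(c_N+\ii\eps_N-t)^r}\longrightarrow0 .
\]
Let $J$ be a small interval around $x_0$. The first term and the part of the integral outside $J$ tend together to $\frac12\varphi_V^{(r)}(x_0)>0$. For large fixed $R$, the integrand has positive real part where $|t-c_N|>R\eps_N$. The remaining part is $O(m_N([-R,R]))=o(1)$. This is a contradiction.

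\emph{Step 4.} For (ii), move the center of the window $u$ to $c_v$. This replaces $q_u$ by a positive multiple of $q_u(s+\cdot)$. Steps 1 and 2 then give $\deg q_v\le\ord_sq_u+\frac12$. For the root use $\rho_N=1$.

For (iii), let $q(\eta_0)<0$, so that $\phi_N(\eta_0)=0$ eventually. The functions $2\int_{\eta_0}^\eta y_N$ are uniformly Lipschitz on bounded subsets of $\C^+$. Their boundary values are $\phi_N+2\pi\ii\int_{\eta_0}^\eta dm_N+o(1)$. Their limit is the required model.
\end{proof}

\subsection{Passage to the eigenvalues}

\begin{lemma}\label{transfer}
Let $\kappa_N\to\infty$, and let $m$ be nonzero, locally finite and nonatomic. Then \eqref{limit} holds if and only if $(N/\kappa_N)\mu_N$, in the coordinate $\eta$, converges vaguely to $m$. In that case $N\lambda_N\asymp\kappa_N$, and $m$ is a profile proportional to $\sqrt{q_-}\,d\eta$.
\end{lemma}

\begin{proof}
It suffices to treat subsequences along which $q_N\to q$ and $N\lambda_N/\kappa_N\to\theta\in[0,\infty]$. By Lemma \ref{blow}(i), Proposition \ref{disc} applies in the coordinate $\eta$ with
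\[
\sigma=N\lambda_Nm_N,\qquad\phi=N\lambda_N\phi_N,\qquad K=C\max(N\lambda_N,\kappa_N).
\]
If $\theta<\infty$, its part (a) shows that both sequences converge to $\theta\pi^{-1}\sqrt{q_-}\,d\eta$.

Let $\theta=\infty$, and suppose that either sequence converges to $m$. Part (a) forces $q\ge0$. Near a compact interval $I$ free of zeros of $q$, the nonnegative function $\phi_N$ is monotone with $|\phi_N'|\ge c$. Hence $\mu_N$ has no mass in $I$, and $\phi_N\ge c'>0$ on $I$. By part (b), $I$ contains at most $C$ eigenvalues with probability tending to one. So $m$ is carried by the zeros of $q$, which is impossible.
\end{proof}

The proof also lists the alternatives to a mesoscopic limit. Along a subsequence, the normalized counting measure converges to a profile, or has diverging mass, or tends to zero off a finite set. Since $K$ may be increased freely in Proposition \ref{disc}, the convergence \eqref{limit} also holds in mean.

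\section{Constraints on colonization}\label{s3}

The constraints come from counting zeros of $Q_N$. We again pass to subsequences freely.

\begin{lemma}\label{add}
If pairwise separated windows $v_1,\dots,v_p$ are nested in $u$ at $s$, then $\sum_i\deg q_{v_i}\le\ord_sq_u$.
\end{lemma}

\begin{proof}
For $p=1$ this is Lemma \ref{blow}(ii). For $p>1$, the window $u'=(c_{v_1},\max_i|c_{v_i}-c_{v_1}|)$ is nested in $u$ at $s$. The $v_i$ are nested in $u'$ at no fewer than two distinct points. By induction, the sum is at most $\deg q_{u'}\le\ord_sq_u$.
\end{proof}

A sequence of zeros of $Q_N$ can be entered in this count as a window of very small width. Its degree is at least $1$. If these points are positive local maxima of $\varphi_N$, then $Q_N=(\varphi_N')^2/4\ge0$ near them, and a small enough width gives degree at least $2$.

\begin{lemma}\label{nec}
Let $u$ be the root or a colony, with potential $P_u$. Let $v_1,\dots,v_p$ be pairwise separated windows, nested in $u$ at $s$, with mesoscopic limits of types $(E',w_i)$. Assume that $p=1$ or $E'=\emptyset$. Then $s$ is a contact point of $P_u$, and its type $(E_s,w_s)$ satisfies
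\[
w_1+\dots+w_p+|E'\setminus E_s|\le w_s .
\]
\end{lemma}

\begin{proof}
Each $v_i$ contains zeros of $\varphi_N$, so $s$ is a contact point by the convergence of the effective potentials. Choose $R$ larger than the moduli of all zeros of the $q_{v_i}$. Choose $\delta$ so that $q_u\neq0$ for $0<|\eta-s|\le\delta$. From the interval $|\eta-s|\le\delta$ of $u$, remove the intervals $|\eta|<R$ of the $v_i$. There remain $p-1$ inner stretches and two outer ones. Zeros of $Q_N$ in these stretches tend to $s$ in the coordinate of $u$, and are separated from every $v_i$.

On an unoccupied side of $v_i$, Lemma \ref{blow}(iii) and \eqref{asym} show that $\varphi_N$ is larger at $|\eta|=R+1$ than at $|\eta|=R$. We obtain the following contributions to Lemma \ref{add}.
\begin{itemize}
\item An inner stretch contains a positive local maximum of $\varphi_N$. It contributes $2$.
\item On a side in $E_s\setminus E'$, we have $Q_N<0$ and $\varphi_N=0$ at the far end of the outer stretch. The stretch contains a positive local maximum and, beyond it, a first point of the support, where $Q_N=0$. It contributes $3$.
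\item On a side in $E'\setminus E_s$, $Q_N$ changes sign in the outer stretch. It contributes $1$.
\end{itemize}
Therefore
\[
4w_s-2+3|E_s|\ \ge\ \sum_i(4w_i-2)+3|E'|+2(p-1)+3|E_s\setminus E'|+|E'\setminus E_s| .
\]
Since $|E_s|-|E'|=|E_s\setminus E'|-|E'\setminus E_s|$, this is the claim.
\end{proof}

Lemmas \ref{transfer} and \ref{nec} prove (a)$\Rightarrow$(b) in Theorem \ref{main1}.

\begin{proof}[Proof of Theorem \ref{main2}(i) and of the bound in Corollary \ref{count}]
Let $P$ have degree $2d$, with $b$ bands and $j$ outposts, and let $W$ be the sum of its positive weights. Between consecutive components of the contact set, $\varphi_P$ has a maximum, which is a multiple zero of $Q_P$. Counting zeros with \eqref{type} gives
\[
4d-2\ge4W-2j+2b+2(j+b-1),\qquad\text{that is,}\qquad b+W\le d .
\]
By \eqref{budget} and induction, a vertex $v\ne o$ of a genealogy and its descendants have together at most $d_v$ bands. So the non-root vertices of a genealogy at $x_0$ have at most $\max(w,0)$ bands in all.

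Now take finitely many colonies, pairwise nested or separated along a subsequence. Nesting is transitive, and two windows in which a third is nested are not separated. Hence these colonies and the root form a tree in which siblings are separated. By Lemma \ref{nec} it is a genealogy, so the family has at most $\max(w,0)$ members. Choose the subsequence and the family to make this number maximal. Then there are no other colonies. Finally $\kappa_v=o(\kappa_u)$ by Lemma \ref{transfer}, because $\mu_{P_u}$ has no atom at $s_v$.
\end{proof}

\section{Construction of the perturbed potentials}\label{s4}

Let $U$ be a potential that is holomorphic in a connected, conjugation-invariant neighborhood $\Omega$ of $\R$. Then $\Phi_U=U-2g_U+\ell_U$ is admissible on $\Omega\cap\C^+$, its measure is $\mu_U$, and $(\Phi_U')^2=4Q_U$. We modify $\Phi_U$ near contact points and then restore holomorphy by a change of variable. Admissibility survives this change, so there are no period conditions to solve. Spectral curves were built by gluing and uniformization in \cite{BM,Be}, and local models were welded into them in \cite{BK}. The next lemma is a quantitative quasiconformal form of that idea.

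\subsection{Surgery on the effective potential}

\begin{lemma}\label{surg}
Let $S$ be a finite set of contact points of $U$. For $s\in S$, let $\Psi_{s,k}$ be admissible on a fixed half-disc centered at $s$, with $\tau_k:=\max_s\sup|\Psi_{s,k}-\Phi_U|\to0$. Assume that, outside intervals shrinking to $s$, the measure of $\Psi_{s,k}$ has the same support as $\mu_U$. Then for large $k$ there are real analytic potentials $U_k$ and homeomorphisms $\psi_k$ of $\C$, preserving $\R$ and $\C^+$, with these properties.
\begin{enumerate}
\item[(i)] $\psi_k=\mathrm{id}+O(\tau_k)$ on $\C$, $\varphi_{U_k}\circ\psi_k=\varphi_U+O(\tau_k)$ on $\R$, and $U_k=U+O(\tau_k)$ on compact subsets of $\Omega$. In particular the growth condition is uniform in $k$.
\item[(ii)] In a fixed disc around each $s$, $\psi_k$ is conformal and $\Phi_{U_k}\circ\psi_k-\Psi_{s,k}$ is an imaginary constant. A real $x$ outside these discs lies in $\supp\mu_U$ if and only if $\psi_k(x)\in\supp\mu_{U_k}$.
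\item[(iii)] If $U$ is a polynomial, then $U_k$ is a polynomial with the same leading term.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit $k$ where possible. Choose $\varrho$ so small that the discs $|z-s|\le3\varrho$ are disjoint, lie in the domains of definition, contain no zero of $Q_U$ except possibly $s$, and miss a compact interval $I_0$ on which $Q_U<0$. Let $\chi_s$ be a smooth cutoff, equal to $1$ for $|z-s|\le\varrho$ and to $0$ for $|z-s|\ge2\varrho$. Put $\Delta_s=\Psi_s-\Phi_U$. On each real interval $\varrho/2<|x-s|<3\varrho$, either $\Re\Delta_s=0$ or $\Im\Delta_s$ is constant. By reflection, $\Delta_s=O(\tau)$ in $C^1$ on the closed half-annulus $\varrho\le|z-s|\le2\varrho$.

Define a real $b\in C_c^\infty(\R)$ as follows. On those intervals $\varrho\le|x-s|\le2\varrho$ that lie off the support, let $b'=-(\chi_s\Im\Delta_s)'$. On $I_0$, let $b'$ be the multiple of a fixed bump that makes $\int b'=0$. Elsewhere let $b'=0$. Then $b=O(\tau)$ in $C^1$. Set
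\[
\widetilde\Phi(z)=\Phi_U(z)+\sum_s\chi_s(z)\Delta_s(z)+\ii\,b(\Re z)\,\vartheta(\Im z),
\]
where the smooth cutoff $\vartheta$ equals $1$ on $[0,\varrho']$ and $0$ beyond $2\varrho'$, for a small fixed $\varrho'<\varrho$.

The boundary values of $\widetilde\Phi$ satisfy the conditions of admissibility. On $I_0$ and on the transition intervals inside the support, the real part is zero and the imaginary part has positive derivative. On the other transition intervals, the real part is positive and the imaginary part is constant. Elsewhere we have added an imaginary constant to $\Phi_U$ or to $\Psi_s$.

For small $\varrho'$, $\bar\partial\widetilde\Phi$ is supported in a fixed compact set free of zeros of $Q_U$. On that set $\bar\partial\widetilde\Phi=O(\tau)$ and $\partial\widetilde\Phi=\Phi_U'+O(\tau)$. Let $\mathfrak b=\bar\partial\widetilde\Phi/\partial\widetilde\Phi$ there and $\mathfrak b=0$ in the rest of $\C^+$, and extend by $\mathfrak b(\bar z)=\overline{\mathfrak b(z)}$.

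We use the measurable Riemann mapping theorem in the following form \cite[Chapter 5]{AIM}. If $\mathfrak b$ has small norm and support in a fixed disc, there is a unique quasiconformal $\psi$ with $\bar\partial\psi=\mathfrak b\,\partial\psi$ and $\psi(z)=z+O(1/z)$ at infinity. It satisfies $\sup|\psi-\mathrm{id}|\le C\|\mathfrak b\|_\infty$, and every smooth local solution of the same equation is a holomorphic function of $\psi$. By uniqueness, our $\psi$ commutes with conjugation. It is conformal for $|z-s|<\varrho'$.

Thus $\Phi_k=\widetilde\Phi\circ\psi^{-1}$ is holomorphic and admissible. Its measure $\mu_k$ is nonatomic. It has compact support and mass one, because $\widetilde\Phi=\Phi_U$ near infinity. Let $g_k$ be its logarithmic transform. The imaginary part of $U_k:=\Phi_k+2g_k-\ell_U$ tends to zero on $\R$, so $U_k$ extends by reflection to $\psi(\Omega)$. Admissibility now says that $\mu_k=\mu_{U_k}$ and $\Phi_k=\Phi_{U_k}$. This gives (ii) and the first two statements of (i).

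Since $\Phi_U$ is locally Lipschitz up to $\R$, we have $\Phi_k=\Phi_U+O(\tau)$ locally uniformly up to $\R$. So the distribution functions of $\mu_k$ and $\mu_U$ differ by $O(\tau)$, and $|g_k-g_U|\le C\tau\log(2+1/\Im z)$. Hence $U_k-U=O(\tau)$ in $L^1_{\rm loc}(\Omega)$, and therefore locally uniformly. If $U$ is a polynomial, take $\Omega=\C$. Then $U_k$ is entire and $U_k/U\to1$ at infinity, which gives (iii).
\end{proof}

\subsection{Local models}

Let $s$ be a contact point of $U$, and let $\Psi$ be a model of the same type, with $a,\omega,h$ as in \eqref{asym}. Since $(\Phi_U')^2=4Q_U$, we have $\Phi_U=\Phi_U(s)+\omega\zeta^h$ in a real conformal coordinate $\zeta$ with $\zeta(s)=0$ and $\zeta'(s)>0$. For $\eps_k\to0$, Lemma \ref{surg} applies to
\begin{equation}\label{graft}
\Psi_{s,k}=\Phi_U(s)+a^{-1}\eps_k^h\,\Psi(\zeta/\eps_k),
\end{equation}
with $\tau_k=O(\eps_k)$. We call this {\bf grafting} $\Psi$ at $s$ with {\bf factor} $a^{-1}\eps_k^h$. The model may also be $\Phi_{P_k}$ for convergent polynomials $P_k$ with a fixed leading term, because \eqref{asym} is then uniform in $k$.

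Near $s$, the new equilibrium measure is the measure of $\Psi$, multiplied by the factor and transported by $H_k(z)=\psi_k(\zeta^{-1}(\eps_kz))$. This map is conformal, so it preserves the types of contact points. Since $\psi_k\circ\zeta^{-1}\to\zeta^{-1}$ in a complex neighborhood of $0$, for bounded $c_k'$ and $\eps_k'>0$ we have
\begin{equation}\label{affine}
\frac{H_k(c_k'+\eps_k'\eta)-H_k(c_k')}{\eps_k'H_k'(c_k')}\to\eta\quad\text{locally uniformly}.
\end{equation}
Thus $(c_k',\eps_k')\mapsto(H_k(c_k'),\eps_k'H_k'(c_k'))$ preserves scaling limits, nesting and separation.

We need two families of models of type $(E,w)$. Define
\[
\begin{array}{c|cccc}
E&\emptyset&\{-\}&\{+\}&\{-,+\}\\\hline
\Theta_E&1&z^{3/2}&\ii z^{3/2}&\ii(z^2-1)^{3/2}\\
\Xi_E&(z^2-1)^{1/2}&z^{1/2}&\ii z^{1/2}&\ii
\end{array}
\]
with the roots positive for large positive $z$. The families are
\begin{align}
\Psi&=\Theta_E(z)\prod_i(z-t_i)^{2d_i},&&\textstyle\sum_id_i=w,\label{famI}\\
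\Psi'&=\Xi_E(z)\,(z-t)^{2j}(z^2+1)^l,&&j+l=w+|E|-1,\label{famII}
\end{align}
with nonnegative integers $d_i,j,l$.

In \eqref{famI}, the $t_i$ are distinct points in the closure of the interval where $\Theta_E>0$. On that interval $\Psi\ge0$. Outside it $\Psi$ is imaginary, with increasing imaginary part. So $\Psi$ is a model. The point $t_i$ has weight $d_i$. It is an outpost if it lies inside the interval and $d_i\ge1$, and an edge if it is an endpoint.

In \eqref{famII}, we choose the primitive with $\Re\Psi=0$ on the interval where $\Xi_E$ is imaginary. Away from that interval $\Re\Psi$ increases, so $\Psi$ is a model. If $t$ is inside the interval, it is an interior point of weight $j-1$. If $t$ is an endpoint, it is an edge of weight $j$.

\subsection{Realization of profiles and genealogies}

\begin{proof}[Proof of Theorem \ref{main1}]
Only (b)$\Rightarrow$(c) remains. We first create a contact point of type $(E',w')$.
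\begin{itemize}
\item If $|E'|=2$, graft \eqref{famII} with $t$ interior and $j=w'+1$.
\item If $|E'|\le1$ and $E'\subset E$, graft \eqref{famI} with $d_1=w'$ and a suitable $t_1$.
\item If $|E'|=1$ and $E'\not\subset E$, then $w\ge w'+1$. Use \eqref{famI} to create an outpost of weight $w$. There graft \eqref{famII} with $t=\pm1$ and $j=w'$.
\end{itemize}
In each case (b) says exactly that the exponents are available. Letting the scales of these grafts tend to zero, we get potentials $U^\delta\to V$ with contact points $s^\delta\to x_0$ of type $(E',w')$, as $\delta\to0$.

For fixed $\delta$, graft the model of $m$ at $s^\delta$ with factor $\kappa_N/N$. By \eqref{affine}, $N/\kappa_N$ times the equilibrium measure converges to $m$ in the coordinate given by $(H_N(0),H_N'(0))$. Now let $\delta=\delta_N\to0$ slowly enough. We obtain an analytic perturbation of $V$ and a window at $x_0$ with the same limit. Lemma \ref{transfer} concludes the proof.
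\end{proof}

\begin{remark}\label{blm}
At an outpost of order $2\nu+2$, with $m=\mu_P$ and $\deg P=2\nu+2$, one graft suffices. Then $\eps_N\asymp(\kappa_N/N)^{1/(2\nu+2)}$ and $V_N-V=O(\eps_N)$ locally uniformly. Also $N\varphi_N\ge c\kappa_N|\eta|^{2\nu+2}$ for $R\le|\eta|\le c/\eps_N$. By Proposition \ref{disc}(b), this region holds at most $C$ eigenvalues with probability $1-O(1/\kappa_N)$. So the colony accounts for a whole fixed neighborhood of $x_0$. This gives the conclusion of \cite[Theorem 1.1]{BLM}, with a perturbation of the same size, for all $\beta$ and all $1\ll\kappa_N\ll N$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
We prove the following by induction on the height of the tree. Take a genealogy over any real analytic $U$, and positive sequences $\theta_v$ with $\theta_o=1$ and $\theta_v=o(\theta_u)$ for each child $v$ of $u$. Then there are an analytic perturbation $U_N$ of $U$ and sequences $(c_v,\eps_v)$, nested and separated as prescribed, such that:
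\begin{enumerate}
\item[(1)] $\theta_v^{-1}\mu_{U_N}\to\mu_{P_v}$ vaguely in the coordinate of $v$;
\item[(2)] for each band of $\mu_{U_N}$ there is a vertex $v$, possibly the root, in whose coordinate the endpoints are within $o(1)$ of two distinct zeros of $Q_{P_v}$;
\item[(3)] if $U$ is a polynomial, then $U_N$ is one with the same leading term.
\end{enumerate}

If the root has no children, take $U_N=U$. Otherwise graft \eqref{famI} with scale $\delta$ at every site of the root. Use interior points $t_i$, with the exponents $d_v$ of the children at that site. If \eqref{budget} is strict, add one more point to make up the sum. We get $U^\delta\to U$, with distinct outposts $s_v^\delta\to s_v$ of weights $d_v$. The only new gaps open at interior sites. So the endpoints of each band of $\mu_{U^\delta}$ tend to distinct zeros of $Q_U$.

For each child $v$ of the root, apply the induction hypothesis to its subtree, with the sequences $\theta_{v'}/\theta_v$. This gives polynomials $P_{v,N}\to P_v$. For fixed $\delta$, graft $\Phi_{P_{v,N}}$ at $s_v^\delta$ with factor $\theta_v$, for all children at once. By \eqref{affine}, the coordinates of each subtree are transported with their limits, their relative positions and their bands. By Lemma \ref{surg}(ii), the only other bands are those of $U^\delta$, moved by $o(1)$. Thus the error in each required convergence tends to zero if first $N\to\infty$ and then $\delta\to0$. Taking $\delta=\delta_N\to0$ slowly completes the induction.

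Apply this with $U=V$ and $\theta_v=\kappa_v/N$. By (1) and Lemma \ref{transfer}, the prescribed colonies are present. In any colony, the polynomial $q$ is negative somewhere and positive near $\pm\infty$. So the colony contains a band of $\mu_N$ of length comparable to its width. By (2), it is equivalent along a subsequence to a prescribed colony.
\end{proof}

\begin{proof}[End of the proof of Corollary \ref{count}]
Let $d\ge2$. Take \eqref{famII} with $E=\emptyset$, $t=1$, $j=d-1$ and $l=0$, normalized to mass one. It gives a polynomial of degree $2d$ with an edge of weight $d-1$. Grafting \eqref{famI} there gives a polynomial of the same degree with an outpost of weight $d-1$. Hence there is a genealogy that is a chain with $d=\nu+1,\nu,\dots,1$ and whose sites are all outposts. Theorem \ref{main2}(ii) realizes it.
\end{proof}

\section{The extent of universality}\label{s5}

In this section $x_0$ is an outpost of order $2\nu+2$, so $r=2\nu+2$. We write $L^\sigma(z)=\int\log|z-t|\,d\sigma(t)$.

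\begin{proposition}
There are smooth potentials, bounded in $C^{2\nu+2}_{\rm loc}$ and converging to $V$ in $C^{2\nu+1}_{\rm loc}$, for which \eqref{limit} holds with a probability density that is not a profile.
\end{proposition}

\begin{proof}
Start from the perturbation in Remark \ref{blm}. Let $b\not\equiv0$ be a small smooth function with $\int b=0$ and compact support in $\{Q_P<0\}$. Add $2(\kappa_N/N)L^{b\,d\eta}(\eta)$ to $V_N$. The $j$-th derivative of this term in $x$ is $O(\eps_N^{2\nu+2-j})$. The equilibrium measure changes by $(\kappa_N/N)\,b\,d\eta$, since the resulting measure is positive and has the same effective potential. By Proposition \ref{disc}, the limit is $\mu_P+b\,d\eta$. This is not a profile, because a profile is determined by its restriction to any interval inside its support.
\end{proof}

The next result shows that prescribing a general $P$ requires fine tuning. The perturbation of \cite{BLM} contains terms in $\log\eps_N$, and such non-analytic dependence cannot be avoided.

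\begin{theorem}\label{family}
Let $\mathbf B$ be a smooth bump, equal to $1$ near $x_0$, whose support $J$ is an interval containing no other contact point. Let $A(x,t)$ be real analytic near $J\times\{0\}$ with $A(x,0)=0$. Let $V_N=V+\mathbf BA(\cdot,t_N)$ with $0<t_N\to0$. Then every colony with $\kappa_N\asymp N\mu_N(J)$ has limit $\mu_P$ with $P=a(\eta-\eta_0)^{2d}$. In particular, the limit has one band.
\end{theorem}

\begin{proof}
Put $\theta_N=\kappa_N/N$ and $\sigma_N=\mu_N|_J$. The support of $\sigma_N$ shrinks to $x_0$. The function $v=2L^{\mu_V}-2L^{\mu_N}+\ell_N-\ell_V$ is continuous on the Riemann sphere and equals $\varphi_N-\varphi_V$ on $\R\setminus J$. So $v\ge0$ on $\Sigma=\supp\mu_V$, and $v\le0$ on $\supp\mu_N\setminus J$. The latter set contains a fixed interval $I_0$. If $G_F$ denotes the Green function of the complement of $F$, the maximum principle gives
\[
2\int G_\Sigma(z,x)\,d\sigma_N(x)\le v(z)\le2\int G_{I_0}(z,x)\,d\sigma_N(x).
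\]
Hence $h_N=v+2L^{\sigma_N}$ is harmonic and $O(\theta_N)$ in a fixed disc around $x_0$. With $f_t=\varphi_V+A(\cdot,t)$ and $t=t_N$, we have $\varphi_N=f_t+h_N-2L^{\sigma_N}$ near $x_0$.

The measures $\sigma_N/\theta_N$ have bounded mass, and their densities in the coordinate $\eta$ converge locally uniformly to that of $\mu_P$. With Lemma \ref{blow}(iii), this gives
\begin{equation}\label{ft}
\frac{f_t(c_N+\eps_N\eta)-f_t(c_N)}{\theta_N}\to P(\eta)-P(0),\qquad
|f_t(c_N)|\asymp\theta_N\log\frac1{\eps_N}.
\end{equation}
By the theorems of Weierstrass and Puiseux, $f_t'(x)$ is a nonvanishing analytic function times $\prod_{j=1}^{2\nu+1}(x-z_j(t))$, where the $z_j$ are convergent series in a fractional power of $t$. Divide the $j$-th factor by $\eps_N+|z_j-c_N|$. Along a subsequence, the product then converges to a nonzero polynomial in $\eta$. Comparing with \eqref{ft}, we find that
\[
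\theta_N\asymp\eps_N\prod_j(\eps_N+|z_j-c_N|),
\]
that the limit in \eqref{ft} holds locally uniformly in $\C$, and that the zeros of $P'$ are the finite limits of $(z_j-c_N)/\eps_N$.

Suppose that $z_1$ and $z_2$ give distinct zeros of $P'$. Then $\eps_N\asymp|z_1-z_2|\asymp t^\alpha$ for some $\alpha>0$, and $\theta_N\asymp\eps_N\prod_j(\eps_N+|z_j-z_1|)\asymp t^{\alpha'}$ for some $\alpha'$. By \eqref{ft}, $|f_t(z_1(t))|\asymp t^{\alpha'}\log(1/t)$ along the subsequence. This is impossible for a convergent Puiseux series. So $P'$ has a single zero.
\end{proof}

\section{Conclusion and generalizations}
\begin{itemize}
\item Several bands of a colony can open simultaneously, by Theorem \ref{main1}. Along the analytic families of Theorem \ref{family}, however, the colonies that carry a positive fraction of the new mass have one band each. We do not know whether the same is true of the smaller colonies in such families.
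\item The classification covers all diverging populations. It does not describe groups of bounded size, whose laws depend on $\beta$. Nor does it give the strong asymptotics of orthogonal polynomials provided by the Riemann--Hilbert method of \cite{BLM}.
\item At a hard edge $Q_U$ may have a simple pole. We expect a similar classification there, but have not proved it.
\end{itemize}

\appendix
\section{A discrepancy estimate}

Local laws for regular potentials are proved in \cite{BMP,Pe}. We need an estimate that assumes no regularity and whose error does not depend on $N$. The swapping identity in Step 2 is a variant of one due to Ameur \cite{Am}; see also \cite{AMR}.

\begin{proposition}\label{disc}
Let $\sigma$ be a compactly supported measure on $\R$ of mass $N$, with density at most $K\br x^D$, where $K\ge2$ and $D\ge0$. Let $\phi\ge0$ be continuous and vanish on $\supp\sigma$, and put $W=\phi+2L^\sigma$. Let $x_1,\dots,x_N$ have a probability density proportional to $\prod_{i<j}|x_i-x_j|^\beta\prod_je^{-\beta W(x_j)/2}$. With probability at least $1-C/K$:
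\begin{enumerate}
\item[(a)] $\big|\sum_jf(x_j)-\int f\,d\sigma\big|\le C_f\log K$ for every $f\in C_c^2(\R)$;
\item[(b)] $\phi(x_j)\le C\log(K\br{x_j})$ for all but at most $C$ indices $j$.
\end{enumerate}
The constants depend only on $\beta$, $D$ and, where indicated, $f$.
\end{proposition}

\begin{proof}
\emph{Step 1: nodes.} Cut $\sigma$ into $N$ consecutive pieces of mass one. Sample a node $\xi_i$ from each piece, independently of everything else. The distribution functions of $\sum_i\delta_{\xi_i}$ and $\sigma$ differ by at most one. Put
\[
a(z)=\prod_j(z-x_j),\qquad b(z)=\prod_i(z-\xi_i),\qquad\delta(x)=K^{-3}\br x^{-2D-2}.
\]
The expected number of pairs $i\ne l$ with $|\xi_i-\xi_l|<\delta(\xi_i)$ is at most $C/K$, so we may assume there are none. The function $t\mapsto\log(\max(|x-t|,\delta(x))/\br t)$ has total variation at most $C\log(K\br x)$. Removing the truncation changes its $\sigma$-integral by $O(1)$. So for some $B>0$, all real $x$ and all $i$,
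\begin{equation}\label{nodes}
|b(x)|\le Be^{L^\sigma(x)}(K\br x)^C,\qquad|b'(\xi_i)|\ge Be^{L^\sigma(\xi_i)}(K\br{\xi_i})^{-C}.
\end{equation}

\emph{Step 2: residues.} Let $n_R$ be the number of $x_j$ in $[-R,R]$, and put
\[
\Lambda_j(y)=e^{(W(x_j)-W(y))/2}\prod_{l\ne j}\frac{|y-x_l|}{|x_j-x_l|}.
\]
Multiplication by $\Lambda_j(y)^\beta$ replaces $x_j$ by $y$ in the joint density. If both lie in $[-R,R]$, this does not change $n_R$. Exchanging the two variables gives
\[
\mathbb E\Big[\sum_{j:\,|x_j|\le R}\frac1{n_R}\int_{-R}^R\Lambda_j(y)^\beta\,dy\Big]\le2R .
\]
The nodes have intensity $\sigma$. By Markov's inequality, outside an event of probability $C/(KR)$ we have $\Lambda_j(\xi_i)^\beta\le n_RK^2R^{D+2}$ whenever $|x_j|,|\xi_i|\le R$. Outside another such event, no node is within $(n_RK^2R^{D+1})^{-1}$ of an $x_j\in[-R,R]$. Sum over $R=1,2,4,\dots$, and put $K_*=\max(K,\sup_{R\ge1}n_RR^{-D-1})$. With probability at least $1-C/K$, for all $i,j$,
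\begin{equation}\label{good}
\Lambda_j(\xi_i)\le(K_*\br{x_j}\br{\xi_i})^C,\qquad|x_j-\xi_i|\ge(K_*\br{x_j})^{-C}.
\end{equation}

The rest of the proof is deterministic. Let $F=b/a$. The residues of $F$ and $1/F$ are $\alpha_j=b(x_j)/a'(x_j)$ and $\gamma_i=a(\xi_i)/b'(\xi_i)$. Since $\phi(\xi_i)=0$, \eqref{nodes} and \eqref{good} give
\[
|\alpha_j\gamma_i|\le(K_*\br{x_j}\br{\xi_i})^{C_1}e^{-\phi(x_j)/2}.
\]
Fix an integer $p\ge C_1+D+2$, and put $A=\sum_j|\alpha_j|\br{x_j}^{-p}$ and $\Gamma=\sum_i|\gamma_i|\br{\xi_i}^{-p}$. Summing over dyadic ranges, we get
\begin{equation}\label{res}
|\alpha_j|\,\Gamma\le(K_*\br{x_j})^Ce^{-\phi(x_j)/2},\qquad A\Gamma\le K_*^C .
\end{equation}

\emph{Step 3: proof of (a).} The difference
\[
F(z)-\sum_j\frac{\alpha_j(z+\ii)^p}{(x_j+\ii)^p(z-x_j)}
\]
is a polynomial of degree at most $p$. Let $H$ and $\tilde H$ be the maxima of $|F|$ and $|1/F|$ on the disc $|z-2\ii|\le1$. The polynomial is $O(H+A)$ on this disc. Hence
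\[
|F(z)|\le C(H+A)\br z^p(1+1/\Im z),\qquad z\in\C^+,
\]
and the same holds for $1/F$ with $\tilde H$ and $\Gamma$. Since $H\tilde H\ge1$, one of $A/H$ and $\Gamma/\tilde H$ is at most $\sqrt{A\Gamma}$. The two cases are symmetric, so assume the first.

The function $u=\log|F/H|$ is harmonic in $\C^+$ and vanishes at a point $z_1$ of the disc. The area mean value property, transported from the unit disc, gives $\int_{\C^+}u(z)|z-\bar z_1|^{-4}d^2z=0$. With the upper bound on $u$, this yields
\[
\int_{\C^+}|u(z)|\,\br z^{-4}\,d^2z\le C\log(2+A\Gamma).
\]
Now $u(\bar z)=u(z)$ and $\Delta u=2\pi(\sum_i\delta_{\xi_i}-\sum_j\delta_{x_j})$. Testing against a $C^2_c(\C)$ extension of $f$ bounds $|\sum f(x_j)-\sum f(\xi_i)|$ by $C_f\log(2+A\Gamma)$. The same argument applies to $F(Rz)$ for $R\ge1$, which multiplies $A\Gamma$ by at most $R^{2p}$. Therefore
\[
\Big|\sum_jf(x_j/R)-\int f(t/R)\,d\sigma(t)\Big|\le C_f\log(K_*R),\qquad R\ge1 .
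\]
Taking $f\ge\mathbf 1_{[-1,1]}$ gives $K_*\le CK+C\log K_*$, so $K_*\le CK$. The case $R=1$ is now (a).

\emph{Step 4: proof of (b).} We may assume $N>p$. Let $S$ be the monic polynomial whose roots are the $p$ eigenvalues of smallest modulus, and let $x_j$ be any other eigenvalue. Expand $a(z)/((z-x_j)S(z)b(z))$ in partial fractions and set $z=x_j$:
\[
\frac1{\alpha_jS(x_j)}=-\sum_i\frac{\gamma_i}{(\xi_i-x_j)^2S(\xi_i)} .
\]
By \eqref{good}, $|\xi_i-x_l|\ge\br{\xi_i}(K\br{x_j})^{-C}$ whenever $|x_l|\le|x_j|$. Hence $1\le|\alpha_j|\Gamma(K\br{x_j})^C$, and \eqref{res} gives (b).
\end{proof}

\end{document}
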